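\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\def\proof{\medskip \noindent \textit{Proof: }}
\def\qed{\hfill $\square$ \medskip}
\def\d{\mathrm{d}}
\def\Div{\mathrm{Div}}

\begin{document}

\title{A short proof of the structure theorem for second-order, divergence-free tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
J.~Navarro proved that the divergence-free, natural tensors built from a pseudo-Riemannian metric and its first two derivatives are polynomial, and identified them with certain invariants of an orthogonal group.

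We give a short, self-contained proof, for any dimension, signature, number of indices and symmetries. The $m^{th}$ derivative of such a tensor is determined by values that depend on $2m$ covectors and are annihilated by all of them, so it vanishes as soon as $2m$ reaches the dimension. This observation replaces the graph theory of the original argument.

It also yields Lovelock's theorem, with no symmetry hypothesis and without the invariant theory of the orthogonal group.
\end{abstract}

\tableofcontents

\section*{Introduction}

Two classical questions lead to natural tensors with zero divergence:

\medskip
- Which expressions in the metric can be equated to a conserved energy-momentum tensor in a theory of gravity?

\medskip
- Which of these expressions come from a Lagrangian (\cite{AP})?

\medskip
For symmetric 2-tensors of second order, Lovelock (\cite{LovelockI}, \cite{LovelockII}) answered both by listing all the solutions. Anderson (\cite{Anderson}) studied 2-tensors that also depend on auxiliary fields, and A.~Navarro and J.~Navarro (\cite{Revisited}) shortened Lovelock's proof by means of invariant theory. The general case was treated by J.~Navarro (\cite{Navarro}). His results, on a manifold of dimension $n$, are the following:

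\medskip
{\bf Theorem \ref{Polynomial}:} {\it A divergence-free, second-order natural tensor is a polynomial of degree at most $(n-1)/2$ in the second derivatives of the metric.}

\medskip
{\bf Theorem \ref{Main}:} {\it For any number of indices and any symmetries, differentiation gives an isomorphism
$$ \left[ \begin{matrix} \mbox{Divergence-free, second-order} \\ \mbox{natural tensors} \end{matrix} \right] \ \simeq \ \bigoplus_{0 \leq 2m < n} \left( \Div^m \right)^{O} \ , $$
where $O$ is the orthogonal group and $\Div^m$ is a space of tensors defined by two cyclic identities. The $m^{th}$ summand corresponds to the tensors that are homogeneous of degree $m$.}

\medskip
{\bf Theorem \ref{Lovelock}:} {\it The Lovelock tensors form a basis of the divergence-free, second-order natural 2-tensors, symmetric or not.}

\medskip
The purpose of this note is to simplify the proofs. In \cite{Navarro}, the vanishing of $\Div^m$ for $2m \geq n$ is obtained by attaching a graph to each component of a tensor, proving a structure result for these graphs, and running an extremal argument on the number of loops. The passage to homogeneous components uses weights, and surjectivity is referred to a formula of du Plessis (\cite{DuPlessis}). There is a shorter, pigeonhole argument for the vanishing in \cite{Revisited}, but it uses symmetries that are special to symmetric 2-tensors. Both papers reach Lovelock's theorem through Weyl's description of the orthogonal invariants and a reduction of the possible contractions.

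We need none of these steps. The divergence condition says that the derivative of the tensor in the direction $g_{ab,cd} = \eta_a \eta_b \xi_c \xi_d$ is annihilated by the covector $\xi$. By naturalness, $\xi$ and $\eta$ can be exchanged, so it is also annihilated by $\eta$. Hence $m$ derivatives in such directions produce a tensor annihilated by $2m$ covectors, and $n$ generic covectors annihilate nothing but zero. Taylor's formula then gives Theorem \ref{Main}. For two indices, reflections show that the $m^{th}$ derivative is a multiple of a Gram determinant, which gives Theorem \ref{Lovelock}.

Several ingredients are borrowed. The reduction to a point (Proposition \ref{Reduction}) is classical (\cite{Epstein}, \cite{Stredder}). Differentiating with respect to $g_{ab,cd}$, and the resulting cyclic identity, go back to Lovelock. Lemma \ref{Swap} is the usual pair symmetry of normal tensors, and the spaces $\Div^m$ come from \cite{Revisited} and \cite{Navarro}. Testing derivatives on covectors in general position is a known way of proving polynomial dependence in the formal calculus of variations (\cite{AD}, \cite{Bicomplex}, \cite{AP}; see also \cite{Olver}), and reflections were used as a substitute for invariant theory by Gilkey (\cite{Gilkey}).

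With one covector for each derivative, the covector method only bounds the degree by $n-1$. Our contribution is to run it with two covectors for each derivative, which gives the sharp bound at once, and to deduce all the theorems of \cite{Navarro} from the resulting identity (\ref{Key}). Everything borrowed is proved below, except for textbook facts.

\medskip
Sections 1 and 2 translate the problem into linear algebra, and Sections 3 and 4 prove the main theorem. The last two Sections contain the applications.

\section{Preliminaries}

\subsection{Symmetric tensors}

Let $E = \mathbb{R}^n$, with a scalar product $\langle \, , \rangle$ whose matrix $\varepsilon_{ab}$ is diagonal with entries $\pm 1$, and let $O$ be its full real orthogonal group. We write $\xi \eta = \frac12 (\xi \otimes \eta + \eta \otimes \xi)$ for covectors $\xi, \eta \in E^*$, and we use throughout that the powers $\xi^k$ span $S^k E^*$. The contraction of $\xi$ with the {\it last} index of a tensor in $\otimes^p E$, $p \geq 1$, is denoted by $i_\xi$.

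Put
$$ S := S^2E^* \otimes S^2E^* \ , \qquad K := \mathrm{span} \left\{ \, \eta \xi \otimes \xi^2 \ : \ \xi , \eta \in E^* \right\} \subset S \ . $$

\begin{lemma}\label{Swap}
For all $\xi, \eta \in E^*$, we have $\ \eta^2 \otimes \xi^2 - \xi^2 \otimes \eta^2 \in K$.
\end{lemma}

\proof The tensor $\eta (\xi + \lambda \eta) \otimes (\xi + \lambda \eta)^2$ lies in $K$ for every $\lambda \in \mathbb{R}$. Hence so does the coefficient of $\lambda$, which is $\eta^2 \otimes \xi^2 + 2\, \xi \eta \otimes \xi \eta$. Exchange $\xi$ with $\eta$ and subtract. \qed

\subsection{Natural tensors}

Let $X$ be a smooth manifold of dimension $n$, and $M \to X$ the bundle of metrics with the signature of $\varepsilon$. A {\it second-order natural $p$-tensor} is a smooth bundle map $T \colon J^2M \to \otimes^p TX$ that commutes with local diffeomorphisms. Equivalently, the components of $T(g)$ are given, in every chart, by one and the same smooth function
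$$ F(g_{ab}, \, g_{ab,c}, \, g_{ab,cd}) \in \otimes^p E \ . $$
We say that $T$ is {\it divergence-free} if $\nabla_k T(g)^{j_1 \ldots j_{p-1} k} = 0$ for every metric $g$.

A chart centred at $x$ is {\it adapted} to $g$ if $g_{ab}(x) = \varepsilon_{ab}$ and $g_{ab,c}(x) = 0$; normal charts are examples. In such a chart, the 2-jet of $g$ at $x$ is given by the element $s = (g_{ab,cd}(x))$ of $S$, and the components of $T(g)$ at $x$ are
$$ t(s) := F(\varepsilon , 0 , s) \ . $$

\begin{proposition}\label{Reduction}
The assignment $T \mapsto t$ is a linear bijection between second-order natural $p$-tensors and smooth $O$-equivariant maps $t \colon S \to \otimes^p E$ that are invariant under translations by $K$.
\end{proposition}

\proof By the transformation laws of the metric and the Christoffel symbols, a change of coordinates preserves adaptedness exactly when, at the origin, its Jacobian lies in $O$ and its second derivatives vanish. Terms of order four or more do not affect the 2-jet of $g$. So we only have to consider elements of $O$, which act in the usual way on $s$ and on tensors, and substitutions $z = w + c(w)$ with $c$ a homogeneous cubic.

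Such a substitution does not change the components of tensors at $x$. Modulo terms of order three, it adds $\partial_a c_b + \partial_b c_a$ to $g_{ab}$, where $c_a = \varepsilon_{ab} c^b$. For $c_a = \eta_a \, \xi(w)^3$, this adds $12 \, \eta \xi \otimes \xi^2$ to $s$. These cubics span all the others, so the resulting changes of $s$ are exactly the translations by $K$.

Thus $t$ has the two stated properties, and it determines $T$. Conversely, if $t$ has them, the tensor at $x$ with components $t(s)$ does not depend on the adapted chart, and so defines a natural tensor. It is smooth, because any chart can be made adapted by a quadratic substitution whose coefficients are, locally, smooth functions of the 1-jet of $g$. \qed

Once the 1-jet is fixed, changes of chart act affinely on the $g_{ab,cd}$. Therefore $T$ is a polynomial of degree $\leq m$ in the second derivatives, in every chart, if and only if $t$ is a polynomial of degree $\leq m$. We call $T$ {\it homogeneous of degree $m$} if $t$ is a homogeneous polynomial of that degree.

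\section{Derivative and divergence}

We write $\d^m_s t$ for the $m^{th}$ derivative of $t$ at $s$. It is a symmetric $m$-linear map on $S$ with values in $\otimes^p E$.

\begin{proposition}\label{Criterion}
A second-order natural tensor $T$ is divergence-free if and only if
$$ i_\xi \, \d_s t \, (\eta^2 \otimes \xi^2) = 0 \qquad \mbox{for all } s \in S \mbox{ and } \xi, \eta \in E^* . $$
\end{proposition}

\proof The change of chart $z \mapsto -z$ gives $F(\varepsilon, -u, s) = (-1)^p F(\varepsilon, u, s)$. If $p$ is odd, then $t=0$, so $T = 0$ and there is nothing to prove. If $p$ is even, the derivatives $\partial F / \partial g_{ab,c}$ vanish at $(\varepsilon, 0, s)$.

At the centre of an adapted chart, the $g_{ab,c}$ and the Christoffel symbols vanish too. So the chain rule leaves a single term in the divergence:
$$ \mathrm{div}\, T(g) \, = \, \sum_k i_{\d z^k} \, \d_s t \, \big( (g_{ab,cdk})_{abcd} \big) \ . $$
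This is linear in the tensor $(g_{ab,cdk}) \in S^2E^* \otimes S^3E^*$, which can be prescribed freely and independently of $s$. The tensors $\eta^2 \otimes \xi^3$ span this space, and on them the right-hand side equals $i_\xi \, \d_s t \, (\eta^2 \otimes \xi^2)$. \qed

\begin{definition}
Let $\Div^0 := \otimes^p E$. For $m \geq 1$, let $\Div^m$ be the space of symmetric $m$-linear maps $D$ on $S$, with values in $\otimes^p E$, such that
\begin{align}
D(\eta \xi \otimes \xi^2 , s_2, \ldots , s_m) &= 0 \ , \label{A} \\
i_\xi \, D(\eta^2 \otimes \xi^2 , s_2, \ldots , s_m) &= 0 \ , \label{B}
\end{align}
for all $\xi, \eta \in E^*$ and $s_2, \ldots , s_m \in S$.
\end{definition}

Both conditions are cubic in $\xi$. In terms of the components $D^{j_1 \ldots j_p ; \, a_1 b_1 c_1 d_1 \ldots}$, they say that the cyclic sums over $(b_1 \, c_1 \, d_1)$ and over $(j_p \, c_1 \, d_1)$ vanish. The first one means that $D \in \otimes^p E \otimes S^m N^2$, where $N^2$ is the space of contravariant normal tensors. Thus $\Div^m$ is exactly the space $\Div^m_x$ of \cite{Navarro}.

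\begin{corollary}\label{Derivatives}
A smooth equivariant map $t \colon S \to \otimes^p E$ comes from a divergence-free natural tensor if and only if $\d_s t \in \Div^1$ for all $s$. In that case, $\d_s^m t \in \Div^m$ for all $s$ and $m$.
\end{corollary}

\proof For the maps $\d_s t$, condition (\ref{A}) is invariance under $K$, and condition (\ref{B}) is that of Proposition \ref{Criterion}. Differentiating them with respect to $s$ gives the last assertion. \qed

\section{Polynomial dependence on the second derivatives}

For $D \in \Div^m$ and covectors $\xi_1, \ldots , \xi_{2m}$, put
$$ D[\xi_1, \ldots , \xi_{2m}] := D \left( \xi_1^2 \otimes \xi_2^2 , \ \ldots , \ \xi_{2m-1}^2 \otimes \xi_{2m}^2 \right) \, \in \, \otimes^p E \ . $$
This is a quadratic function of each $\xi_j$. It determines $D$, since the tensors $\eta^2 \otimes \xi^2$ span $S$.

\begin{lemma}
Every $D \in \Div^m$ satisfies
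\begin{equation}\label{Key}
i_{\xi_j} \, D[\xi_1, \ldots , \xi_{2m}] = 0 \ , \qquad j = 1, \ldots , 2m \ .
\end{equation}
\end{lemma}

\proof For even $j$, this is (\ref{B}) together with the symmetry of $D$. By (\ref{A}) and Lemma \ref{Swap}, exchanging $\xi_{2i-1}$ with $\xi_{2i}$ does not change $D[\xi_1, \ldots , \xi_{2m}]$. This gives the odd $j$. \qed

\begin{theorem}\label{Polynomial}
If $2m \geq n$, then $\Div^m = 0$. Hence every divergence-free, second-order natural tensor is a polynomial of degree at most $(n-1)/2$ in the second derivatives of the metric.
\end{theorem}

\proof By (\ref{Key}), $D[\xi_1, \ldots , \xi_{2m}] = 0$ whenever the $\xi_j$ span $E^*$. If $2m \geq n$, such families are dense, so $D = 0$. By Corollary \ref{Derivatives}, the derivatives of $t$ of order $m \geq n/2$ then vanish identically. \qed

\begin{remark}
Up to a constant, the curvature tensor of the jet $\eta^2 \otimes \xi^2$ is $(\xi \wedge \eta) \otimes (\xi \wedge \eta)$. So each derivative uses up a plane of covectors, and not just a line. This explains the factor $2$ in the bound.
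\end{remark}

\section{Description of divergence-free tensors}

To allow for symmetries among the indices, fix an $O$-stable subspace $V \subseteq \otimes^p E$. A natural tensor is {\it of type $V$} if its components in orthonormal bases lie in $V$; that is, if $t$ takes its values in $V$. Let $\Div^m(V) \subseteq \Div^m$ consist of the elements with values in $V$.

\begin{theorem}\label{Main}
The map $T \mapsto (\d_0^m t)_m$ is an isomorphism of vector spaces
$$ \left[ \begin{matrix} \mbox{Divergence-free, second-order} \\ \mbox{natural tensors of type $V$} \end{matrix} \right] \ \simeq \ \bigoplus_{0 \leq 2m < n} \Div^m(V)^{O} \ . $$
The tensors that are homogeneous of degree $m$ correspond to $\Div^m(V)^O$. In particular, the homogeneous components of a divergence-free tensor are natural and divergence-free.
\end{theorem}

\proof The derivative $D_m := \d_0^m t$ lies in $\Div^m(V)$ by Corollary \ref{Derivatives}. It is invariant, because $t$ is equivariant and $O$ acts linearly on $S$. By Theorem \ref{Polynomial} and Taylor's formula,
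$$ t(s) = \sum_{0 \leq 2m < n} \frac{1}{m!} \, D_m(s, \ldots , s) \ , $$
so the map is injective.

Conversely, given $D \in \Div^m(V)^O$, put $t(s) := D(s, \ldots , s)/m!$. This map is equivariant and takes values in $V$. Its derivative is $\d_s t = D( \, \cdot \, , s, \ldots , s)/(m-1)!$, or zero if $m=0$, and so lies in $\Div^1$. By Corollary \ref{Derivatives}, $t$ comes from a divergence-free tensor, which is homogeneous of degree $m$ and is mapped to $D$. \qed

Theorems \ref{Polynomial} and \ref{Main} contain Theorem 3.5, Proposition 4.1 and Theorem 4.2 of \cite{Navarro}, together with the surjectivity stated there in Remark 4.3.

\section{Tensors with two indices}

From now on, we regard elements of $\otimes^p E$ as multilinear forms on $E^*$. Let
$$ G(\xi_1, \ldots , \xi_r) := \det \big( \langle \xi_i , \xi_j \rangle \big) $$
be the Gram determinant, with $G = 1$ for $r=0$. For $r \leq n$ it is a non-zero polynomial, so the {\it regular} families, those with $G \neq 0$, are dense. The span $W$ of a regular family satisfies $E^* = W \oplus W^\perp$.

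The invariance of $D \in (\Div^m)^O$ will be used in the following form:

\medskip
\noindent $(*)$ \ {\it If $\xi_1, \ldots , \xi_{2m}$ is regular and $\nu \in W^\perp$ is not isotropic, then the reflection along $\nu$ fixes every $\xi_j$, and therefore fixes the tensor $D[\xi_1, \ldots , \xi_{2m}]$.}

\begin{lemma}\label{Gram}
Let $p=2$ and $r = 2m < n$. For any $D \in (\Div^m)^O$, the bilinear form $D[\xi_1, \ldots , \xi_r]$ is symmetric, and there is a constant $c$ such that
$$ D[\xi_1, \ldots , \xi_r] (\xi_0 , \xi_0) = c \ G(\xi_0, \xi_1, \ldots , \xi_r) \ . $$
Consequently, $\dim \, (\Div^m)^O \leq 1$.
\end{lemma}

\proof For a regular family, write $D[\xi_1, \ldots , \xi_r](\alpha, \beta) = \langle \alpha, B \beta \rangle$. The endomorphism $B$ kills $W$, by (\ref{Key}). By $(*)$, it commutes with the reflection along any non-isotropic $\nu \in W^\perp$, so $\nu$ is an eigenvector of $B$. These $\nu$ form a non-empty open subset of $W^\perp$, which cannot be covered by finitely many proper subspaces. So $B$ acts on $W^\perp$ as a scalar $f = f(\xi_1, \ldots , \xi_r)$, and $B$ is $f$ times the orthogonal projection onto $W^\perp$.

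It follows that $D[\xi_1, \ldots , \xi_r]$ is symmetric for regular families, and hence for all families. It also follows that the polynomial $Q(\xi_0, \ldots , \xi_r) := D[\xi_1, \ldots , \xi_r] (\xi_0 , \xi_0)$ satisfies
$$ Q(\xi_0, \ldots , \xi_r) \, = \, f \, \langle \xi_0^\perp , \xi_0^\perp \rangle \, = \, f \ \frac{G(\xi_0, \xi_1, \ldots , \xi_r)}{G(\xi_1, \ldots , \xi_r)} \ , $$
where $\xi_0^\perp$ is the component of $\xi_0$ in $W^\perp$. So the rational function $Q / G(\xi_0, \ldots , \xi_r)$ does not depend on $\xi_0$.

Now fix $j \geq 1$ and all the covectors other than $\xi_0$ and $\xi_j$. With $\xi$ in the $j^{th}$ place, the rule
$$ \alpha \beta \otimes \xi^2 \ \longmapsto \ D[\ldots , \xi , \ldots ] (\alpha , \beta) $$
defines a linear form on $S$, which kills $K$ by (\ref{Key}). By Lemma \ref{Swap}, $Q$ is unchanged when $\xi_0$ and $\xi_j$ are exchanged. The same holds for $G$, so $Q/G$ does not depend on $\xi_j$ either. It is therefore a constant $c$, and $c$ determines $D$. \qed

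\begin{definition}
For $0 \leq 2m < n$, the $m^{th}$ {\it Lovelock tensor} is
$$ L_m^{ij} := g^{ik} \ \delta^{\, j \, b_1 \ldots b_{2m}}_{\, k \, a_1 \ldots a_{2m}} \ R^{a_1 a_2}{}_{b_1 b_2} \cdots R^{a_{2m-1} a_{2m}}{}_{b_{2m-1} b_{2m}} \ , $$
where $\delta$ is the generalized Kronecker symbol and $R$ is the curvature tensor.
\end{definition}

\begin{theorem}\label{Lovelock}
The tensors $L_m$, $0 \leq 2m < n$, form a basis of the space of divergence-free, second-order natural 2-tensors.
\end{theorem}

\proof The tensor $L_m$ is divergence-free by the second Bianchi identity, since $\delta$ is alternating in its upper indices. It is homogeneous of degree $m$, since $R$ is linear in $s$ at the centre of an adapted chart. It is not zero: on a metric of constant curvature, with $R^{ab}{}_{cd} = \kappa \, \delta^{ab}_{cd}$ and $\kappa \neq 0$, its value is
$$ (2\kappa)^m \, \frac{(n-1)!}{(n-1-2m)!} \ g^{ij} \ . $$
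By Lemma \ref{Gram}, $L_m$ spans the $m^{th}$ summand in Theorem \ref{Main}. \qed

In particular, the bound on the degree in Theorem \ref{Polynomial} is attained.

\section{Further applications}

The remaining results of \cite{Navarro} also follow from (\ref{Key}). The first assertion of the next theorem is older; see \cite[Section 6]{Navarro} for its source.

\begin{theorem}
A divergence-free, second-order natural tensor that is symmetric in its last three indices has degree zero. If it is totally symmetric, with $2k \geq 4$ indices, it is a constant multiple of the symmetrized $k^{th}$ power of the dual metric.
\end{theorem}

\proof Let $m \geq 1$, and let $D \in \Div^m$ have values that are symmetric in the last three indices. Put
$$ q(\xi ; \gamma, \alpha, \beta) := D[\xi , \xi_2, \ldots , \xi_{2m}] (\ldots , \gamma , \alpha, \beta) \ , $$
the remaining covectors being fixed. For each $\gamma$, the linear form $\alpha \beta \otimes \xi^2 \mapsto q(\xi ; \gamma, \alpha, \beta)$ kills $K$, by (\ref{Key}). So Lemma \ref{Swap} gives $q(\xi ; \gamma, \alpha, \alpha) = q(\alpha ; \gamma, \xi, \xi)$. Taking $\gamma = \alpha$ and using (\ref{Key}) again,
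$$ q(\xi ; \alpha, \alpha, \alpha) = q(\alpha ; \xi, \xi, \alpha) = 0 \ . $$
Hence $D = 0$, and Theorem \ref{Main} gives the first assertion.

In the totally symmetric case, the constant value of $t$ is an invariant homogeneous polynomial of degree $2k$ on $E^*$. The group $O$ is transitive on each non-empty quadric $\langle \alpha , \alpha \rangle = \pm 1$. So this polynomial is a multiple of $\langle \alpha , \alpha \rangle^k$ on an open cone, and hence everywhere. \qed

\begin{theorem}
For $p \geq 1$, every skew-symmetric, divergence-free, second-order natural $p$-tensor is zero.
\end{theorem}

\proof Let $D \in \Div^m(\Lambda^p E)^O$, with $0 \leq 2m < n$, and put $\omega = D[\xi_1, \ldots , \xi_{2m}]$ for a regular family. By (\ref{Key}) and skew-symmetry, $\omega$ vanishes when any argument lies in $W$. So it suffices to evaluate $\omega$ on distinct elements $\nu_1, \ldots , \nu_p$ of an orthogonal basis of $W^\perp$. The reflection along $\nu_1$ changes the sign of $\nu_1$ and fixes the others, so $\omega (\nu_1, \ldots , \nu_p) = 0$ by $(*)$. Thus $D = 0$ by density, and Theorem \ref{Main} applies. \qed

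\end{document}
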